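# Sharp bounds for the Hilbert transform and for complex Riesz pencils in von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long recently proved that the Hilbert transform and its real pencils keep their scalar norms on Schatten classes. He left open the extensions to general finite von Neumann algebras and to complex pencils. We prove the first extension in full. In particular, conjugation has norm at most $\cot(\pi/2p^*)$ for every finite subdiagonal algebra. We prove the second for all complex coefficients and self-adjoint arguments when $p\le2$, for coefficients of opposite sign when $p^*\ge4$, and without restriction when $p^*=4$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A *subdiagonal algebra* [Ar] is a weak-* closed unital subalgebra $\mathfrak A$ such that $\mathfrak A+\mathfrak A^*$ is weak-* dense and the trace-preserving expectation $\Phi$ onto $\mathfrak A\cap\mathfrak A^*$ is multiplicative on $\mathfrak A$. It is automatically maximal [Ex].

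Put $\mathfrak A_0=\mathfrak A\cap\ker\Phi$. The sum $\mathcal C=\mathfrak A+\mathfrak A_0^*$ is orthogonal in $L^2(\mathcal M)$ and dense in $L^p(\mathcal M)$ for $1\le p<\infty$. On $\mathcal C$ define
$$P(Z+W^*)=Z\quad(Z\in\mathfrak A,\ W\in\mathfrak A_0),\qquad Q=I-P,\qquad H=-i(P-\Phi-Q).$$
We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal M)$ and for operator norms on it, and put $p^*=\max(p,p')$.

For $H^\infty(\mathbb T)\subset L^\infty(\mathbb T)$ these operators are the Riesz projections and the conjugation operator. For complex coefficients, define the scalar constants
$$K_p(a,b)=\|aP+bQ\|_{L^p(\mathbb T)\to L^p(\mathbb T)},\qquad N_p(\alpha,\beta)=\|\alpha I+\beta H\|_{L^p(\mathbb T;\mathbb R)\to L^p(\mathbb T)}.$$

### Previous results

In the scalar case, $N_p(0,1)=\cot(\pi/2p^*)$ by Pichorides [Pi], and $K_p(1,0)=1/\sin(\pi/p)$ by Hollenbeck and Verbitsky [HV]. Hollenbeck, Kalton and Verbitsky [HKV] computed $N_p(\alpha,\beta)$ for all real $\alpha,\beta$. Verbitsky [Ve] and Essén [Es] proved
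$$N_p(1,i)=1/\cos(\pi/2p)\qquad(1<p\le2).\tag{1}$$

Randrianantoanina [Ra] proved that $H$ is bounded for all finite subdiagonal algebras. On Schatten classes the sharp constant was known when $p^*$ is a power of two; see [NR]. The strongest results known to me are those of Long [Lo]:

* $\|P\|_p\le1/\sin(\pi/p)$ for every finite subdiagonal algebra.
* For real $\alpha,\beta$, the pencil $\alpha I+\beta H$ has sharp bound $N_p(\alpha,\beta)$ for triangular matrices and for Schatten-valued functions.
* For matrices and $p>1$, a classification of trace inequalities between real linear combinations of $\operatorname{Re}T$ and $\operatorname{Im}T$, with the least eigenvalue correction.

Remark 1.8 of [Lo] leaves open the last two statements in general finite algebras, and also the case of complex pencils.

Long's proof uses Heinävaara's tracial joint spectral measure of two Hermitian matrices [He]. Păunescu, Rădulescu and Thom [PRT] have since constructed that measure for positive pairs in finite von Neumann algebras, in their proof of the Bessis–Moussa–Villani conjecture for such algebras.

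### New results

**Theorem 1.** Let $\mathfrak A\subset\mathcal M$ be any subdiagonal algebra and let $1<p<\infty$. Then
$$\|aP+bQ\|_p\le K_p(a,b)$$
in each of the following cases.

(i) $|a|=|b|$, for every $p$. More precisely, if $\alpha,\beta\in\mathbb R$ and $a=\alpha-i\beta$, then
$$\|\alpha I+\beta H\|_p\le\|aP+\bar aQ\|_p\le N_p(\alpha,\beta)=K_p(a,\bar a).$$
In particular $\|H\|_p\le\cot(\pi/2p^*)$.

(ii) $a\bar b\in(-\infty,0]$ and $p^*\ge4$. Here, with $d=1/\sin(\pi/p)$,
$$K_p(a,b)=\tfrac12\Big((|a|+|b|)d+\sqrt{(|a|+|b|)^2d^2-4|ab|}\Big).\tag{2}$$

(iii) $p^*=4$ and $a,b\in\mathbb C$ are arbitrary. Here $K_4(a,b)=L_4(a,b)$, where
$$L_p(a,b)^p=\max\frac{|az_1+b\bar w_1|^p+|az_2+b\bar w_2|^p}{|z_1+\bar w_1|^p+|z_2+\bar w_2|^p},\tag{3}$$
and the maximum is over nonzero $(z_1,w_1,z_2,w_2)\in\mathbb C^4$ with $z_1w_1=e^{2\pi i/p}z_2w_2$.

These bounds are optimal, since equality holds for $H^\infty(\mathbb T)$. Parts (ii) and (iii) are new already for matrices.

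The family $P-tQ$, $0\le t\le1$, joins Long's two constants $1/\sin(\pi/p)$ and $\cot(\pi/2p^*)$, and (2) gives the exact value along it. For example, $\|P-\frac12Q\|_4\le1.851\ldots$, whereas convexity and the endpoint values give $1.914\ldots$. The right side of (2) is the classical lower bound of Gohberg and Krupnik [GK].

Let $\Delta(T)=\exp\tau(\log|T|)$ be the Fuglede–Kadison determinant. Call a compactly supported probability measure $\nu$ on $\mathbb C$ *admissible* for $T\in\mathcal M$ if
$$\int\log|z-w|\,d\nu(z)\le\log\Delta(T-w)\qquad(w\in\mathbb C).$$
The Brown measure of $T$ is admissible. Throughout, $T=A+iB$ with $A,B$ self-adjoint, and $z=x+iy$.

**Theorem 2.** Let $1<p<\infty$, and suppose that $T\in\mathcal M$ has an admissible measure supported in $\mathbb R$. Then
$$\|\alpha A+\beta B\|_p\le N_p(\alpha,\beta)\|A\|_p$$
for all real $\alpha,\beta$, and for all complex $\alpha,\beta$ if $p\le2$. In particular,
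$$\|T\|_p\le\frac{\|\operatorname{Re}T\|_p}{\cos(\pi/2p)}\qquad(1<p\le2).$$
The hypothesis holds if $T$ has real spectrum. It also holds for $T=X+iHX$ with $X=X^*\in\mathcal C$.

**Corollary 3.** Let $\mathcal N\ne0$ be a von Neumann algebra of any type, let $1<p<\infty$, and let $E=L^p(\mathcal N)$. The Hilbert transform on $L^p(\mathbb R;E)$ has norm $\cot(\pi/2p^*)$. In the cases of Theorem 1, the norm of $aP+bQ$ on $L^p(\mathbb T;E)$ equals $K_p(a,b)$, and so does its completely bounded norm on $L^p(\mathbb T)$.

The main tool extends Long's classification theorem. Call $F$ *$p$-homogeneous* if $F(rz)=r^pF(z)$ for $r>0$. Let $m$ be normalized arc length on $\mathbb T$. For continuous $F:\mathbb C\to\mathbb R$ put
$$\widehat F(z)=\sup\Big\{\int_{\mathbb T}F(g)\,dm:\ g\text{ an analytic polynomial},\ g(0)=z\Big\}\in[F(z),+\infty].$$

**Theorem 4.** Let $0<p<\infty$ and $T\in\mathcal M$. There is a finite positive measure $\sigma$ on $\mathbb T$ with the following properties.

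(a) For real $\alpha,\beta$ and $f(t)=c_+t_+^p+c_-t_-^p$,
$$\tau f(\alpha A+\beta B)=\int f(\alpha x+\beta y)\,d\sigma.$$

(b) For every continuous $p$-homogeneous $F:\mathbb C\to\mathbb R$ and every $\nu$ admissible for $T$,
$$\int F\,d\sigma\le\int\widehat F\,d\nu.$$

(c) If $p\le2$, then for all complex $\alpha,\beta$,
$$\tau|\alpha A+\beta B|^p\le\int|\alpha x+\beta y|^p\,d\sigma.$$

For $F=\sum_jc_j|\alpha_jx+\beta_jy|^p$ with real coefficients, (a) and (b) give
$$\sum_jc_j\,\tau|\alpha_jA+\beta_jB|^p\le\int\widehat F\,d\nu.$$
For matrices, $p>1$ and the eigenvalue measure, this is the inequality of [Lo, Theorem 1.3]. The function $\widehat F$ cannot be lowered at any point: take $T=g\in L^\infty(\mathbb T)$ and $\nu=\delta_{g(0)}$.

The new content of Theorem 4 is (b) and (c). Part (a) is a form of the representation in [He] and [PRT], although we use neither paper. We start from the determinant inequality that Long used for matrices [Lo, Lemma 2.1 and Corollary B.2]. The key observation, Lemma 7, is that this inequality *implies* the positivity of $\sigma$ when it is applied to $A+i\delta B$ and $\delta\to0$.

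I do not prove $\|aP+bQ\|_p\le K_p(a,b)$ for all $a,b,p$. In particular, case (ii) is not settled here for $2<p^*<4$, apart from $|a|=|b|$ and Long's case $ab=0$.

## 2. Quoted facts

**(F1)** The determinant $\Delta$ is multiplicative and $\Delta(S^*)=\Delta(S)$. For $R,S\in\mathcal M$, the function $\lambda\mapsto\log\Delta(R+\lambda S)$ is subharmonic or identically $-\infty$. The Brown measure $\nu_T$ is a probability measure on the spectrum of $T$, and $\log\Delta(T-w)=\int\log|z-w|\,d\nu_T(z)$ for all $w$. See [Br].

**(F2)** If $T\in\mathfrak A$, then $\Delta(\Phi T)\le\Delta(T)$ [La]. Applied to $T-w$, this shows that $\nu_{\Phi T}$ is admissible for $T$.

**(F3)** For continuous $F$, the function $\widehat F$ is superharmonic or identically $+\infty$. This is Poletsky's theorem [Po] in the plane. Polynomial discs suffice by Taylor approximation.

**(F4)** Let $\phi$ be continuous and increasing on $[0,\infty)$, with $\phi(0)=0$ and $u\mapsto\phi(e^u)$ convex. Then for $R,S\in\mathcal M$,
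$$\tau\phi(|RS|)\le\int_0^1\phi\big(\mu_v(R)\mu_v(S)\big)\,dv,$$
where $\mu_v$ denotes generalized singular values [FK, Theorem 4.2].

## 3. Proof of Theorem 4(a) and (b)

Write $dz$ for area measure. Call $T=A+iB$ *smooth* if there is a real $\omega\in C_c^\infty(\mathbb C)$ such that
$$\tau\big(e^{i(\alpha A+\beta B)}\big)=\int e^{i(\alpha x+\beta y)}\omega(z)\,dz\qquad(\alpha,\beta\in\mathbb R).$$
The density $\omega$ is the trace of Anderson's Weyl calculus [An]. It has integral $1$ but need not be positive.

For $(\alpha,\beta)\ne0$, uniqueness of Fourier transforms shows that the image of $\omega\,dz$ under $\alpha x+\beta y$ is the spectral distribution of $\alpha A+\beta B$. Hence
$$\tau f(\alpha A+\beta B)=\int f(\alpha x+\beta y)\,\omega(z)\,dz\tag{4}$$
for every locally integrable Borel function $f$. If an invertible real affine map of the plane is applied to a smooth pair $(A,B)$, the new pair is smooth, and its density is the push-forward of $\omega$.

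**Lemma 5.** Let $\eta\ge0$ be a smooth radial probability density supported in the unit disc. For $T\in\mathcal M$ and $\varepsilon>0$, the element
$$T_\varepsilon=T\otimes1+\varepsilon\,1\otimes z\in\mathcal M\,\bar\otimes\,L^\infty(\mathbb C,\eta\,dz)$$
is smooth. Every measure admissible for $T$ is admissible for $T_\varepsilon$.

*Proof.* At $\xi=(\alpha,\beta)$, the characteristic function of $T_\varepsilon$ is
$$\tau\big(e^{i(\alpha A+\beta B)}\big)\int e^{i\varepsilon(\alpha x+\beta y)}\eta(z)\,dz.$$
The first factor is entire on $\mathbb C^2$. It is bounded by $e^{\|T\||\operatorname{Im}\xi|}$, because $\|e^{iX-Y}\|\le e^{\|Y\|}$ for self-adjoint $X,Y$. By the Paley–Wiener theorem, the product is the Fourier transform of a function in $C_c^\infty(\mathbb C)$. This function is real, since replacing a real $\xi$ by $-\xi$ conjugates the product.

The second assertion follows from subharmonicity:
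$$\log\Delta(T_\varepsilon-w)=\int\log\Delta(T+\varepsilon z-w)\,\eta(z)\,dz\ge\log\Delta(T-w).\qquad\square$$

**Lemma 6.** Let $T$ be smooth with density $\omega$, and let $\nu$ be admissible for $T$. For every subharmonic $V\not\equiv-\infty$ on $\mathbb C$,
$$\int V\omega\,dz\ge\int V\,d\nu.$$

*Proof.* We have $\log|z|=\int_{\mathbb T}\log|\bar\lambda z+\lambda\bar z|\,dm(\lambda)$. For fixed $w$, the integrals
$$\int\big|\log|2\operatorname{Re}\bar\lambda(z-w)|\big|\,|\omega(z)|\,dz$$
are bounded in $\lambda\in\mathbb T$. So Fubini's theorem, (4) and the sub-mean value inequality from (F1) give
$$\int\log|z-w|\,\omega(z)\,dz=\int_{\mathbb T}\log\Delta\big((T-w)+\lambda^2(T-w)^*\big)\,dm(\lambda)\ge\log\Delta(T-w).$$

Let $\kappa=\omega\,dz-\nu$ and $\Psi(w)=\int\log|z-w|\,d\kappa(z)$. Then $\Psi$ is locally integrable, $\Psi\ge0$, and $\nabla^2\Psi=2\pi\kappa$.

The measure $\kappa$ has compact support and total mass zero. Hence $\Psi$ is harmonic outside a large disc, including at $\infty$, where it vanishes. By the minimum principle it vanishes outside that disc. For smooth subharmonic $V$ we conclude that
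$$\int V\,d\kappa=\frac1{2\pi}\int\Psi\,\nabla^2V\,dz\ge0.$$
For general $V$, use its radial mollifications. They are smooth and subharmonic, they dominate $V$, and they converge to $V$ in $L^1_{\rm loc}$. $\square$

**Lemma 7.** The density of a smooth element has nonnegative first moment along every half-line:
$$\int_0^\infty s\,\omega(z_0+se^{i\theta})\,ds\ge0\qquad(z_0\in\mathbb C,\ \theta\in\mathbb R).$$

*Proof.* After a rigid motion we may assume that $z_0=0$ and $e^{i\theta}=i$.

Let $f$ be a polynomial with real coefficients. The function $V=(\operatorname{Im}f)_+$ is subharmonic and nonnegative. For $\delta>0$, apply Lemma 6 to the smooth element $A+i\delta B$ and its Brown measure. This gives
$$\int\big(\operatorname{Im}f(x+i\delta y)\big)_+\,\omega(z)\,dz\ge0.$$
As $\delta\downarrow0$, we have $\delta^{-1}\operatorname{Im}f(x+i\delta y)\to f'(x)y$ uniformly on compact sets. Therefore
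$$\int\big(\varphi(x)y\big)_+\,\omega(z)\,dz\ge0$$
for every real polynomial $\varphi=f'$. By Weierstrass approximation this holds for every continuous real $\varphi$.

Taking $\varphi\ge0$ shows that the continuous function $x\mapsto\int_0^\infty y\,\omega(x+iy)\,dy$ is nonnegative. Evaluate it at $x=0$. $\square$

*Proof of Theorem 4(a) and (b).* Let $\omega_\varepsilon$ be the density of $T_\varepsilon=A_\varepsilon+iB_\varepsilon$. Define
$$d\sigma_\varepsilon(e^{i\theta})=\Big(\int_0^\infty r^{p+1}\omega_\varepsilon(re^{i\theta})\,dr\Big)d\theta.$$
Since
$$r^{p+1}=p(p+1)\int_0^\infty(r-\rho)_+\,\rho^{p-1}\,d\rho,$$
Lemma 7 with $z_0=\rho e^{i\theta}$ shows that $\sigma_\varepsilon\ge0$. Polar coordinates give
$$\int G\,d\sigma_\varepsilon=\int G\,\omega_\varepsilon\,dz\tag{5}$$
for every locally integrable $p$-homogeneous Borel function $G$.

Take $G=|x|^p+|y|^p$ and use (4). This shows that the masses of $\sigma_\varepsilon$ stay bounded as $\varepsilon\to0$. Let $\sigma$ be a weak-* limit along a sequence $\varepsilon\to0$. By (4) and (5), property (a) holds for $T_\varepsilon$ and $\sigma_\varepsilon$. It passes to the limit because $\|T_\varepsilon-T\otimes1\|\le\varepsilon$.

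For (b) we may assume $\widehat F\not\equiv+\infty$. Then $\widehat F$ is superharmonic by (F3), hence locally integrable. It is $p$-homogeneous by its definition. Positivity of $\sigma_\varepsilon$, identity (5), and Lemmas 5 and 6 give
$$\int F\,d\sigma_\varepsilon\le\int\widehat F\,d\sigma_\varepsilon=\int\widehat F\,\omega_\varepsilon\,dz\le\int\widehat F\,d\nu.$$
Let $\varepsilon\to0$ along the chosen sequence. $\square$

## 4. Proof of Theorem 4(c)

The measure $\sigma$ records only self-adjoint combinations of $A$ and $B$. The next inequality lets it control singular values as well.

**Proposition 8.** For $0<p\le2$ and $S\in\mathcal M$,
$$\tau|S|^p\int_{\mathbb T}|\operatorname{Im}\lambda|^p\,dm(\lambda)\le\int_{\mathbb T}\tau|\operatorname{Im}(\lambda S)|^p\,dm(\lambda).$$

*Proof.* For $p=2$, expanding the square gives equality. Let $p<2$ and fix $t>0$. We use spectral factorization through a Riccati equation.

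*Step 1: there is $G\in\mathcal M$ with $G\ge t$ and $G=t+S^*G^{-1}S$.*

Put $\ell=\|S\|^2/t$ and $k=\ell/(t+\ell)<1$. The map $R(G)=t+S^*G^{-1}S$ preserves the order interval $[t,t+\ell]$. Suppose that $G,G'$ lie in this interval, with $G\le(1+\delta)G'$ and $G'\le(1+\delta)G$. Since $0\le S^*G'^{-1}S\le\ell$,
$$R(G)\le R(G')+\delta S^*G'^{-1}S\le(1+k\delta)R(G').$$
The same holds with $G$ and $G'$ exchanged. So the norms of the differences of successive iterates of $R$ decay geometrically, and the iterates converge to a fixed point.

*Step 2: an upper bound for $\Delta(G)$.*

For $|\lambda|=1$, the equation for $G$ gives
$$t+2i\operatorname{Im}(\lambda S)=(G-\lambda S)^*\,G^{-1}\,(G+\lambda S).$$
By (F1), the average of $\log\Delta(G\pm\lambda S)$ over $\mathbb T$ is at least $\log\Delta(G)$. With $\psi_t(r)=\frac12\log(1+4r^2/t^2)$, it follows that
$$\tau\log(G/t)\le\int_{\mathbb T}\tau\psi_t\big(\operatorname{Im}(\lambda S)\big)\,dm(\lambda).\tag{6}$$

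*Step 3: a lower bound for $\Delta(G)$.*

Put
$$\phi_t(r)=\int_{\mathbb T}\psi_t(r\operatorname{Im}\lambda)\,dm(\lambda)=\log\frac{1+\sqrt{1+4r^2/t^2}}2.$$
The first expression shows that $\phi_t$ satisfies the hypotheses of (F4). The second gives $\phi_t\big(\sqrt{g(g-t)}\big)=\log(g/t)$ for $g\ge t$.

Now $S=G^{1/2}\cdot G^{-1/2}S$ and $|G^{-1/2}S|=(G-t)^{1/2}$. With $g=\mu_v(G)$, the two factors have singular values $g^{1/2}$ and $(g-t)^{1/2}$. Hence (F4) gives
$$\tau\phi_t(|S|)\le\tau\log(G/t).\tag{7}$$

Combine (6) and (7), and integrate against $t^{p-1}dt$. For $0<p<2$,
$$\int_0^\infty\psi_t(r)\,t^{p-1}\,dt=c_p|r|^p\qquad\text{with }0<c_p<\infty.$$
Tonelli's theorem finishes the proof. $\square$

To prove Theorem 4(c), take $S=\alpha A+\beta B$. The element
$$\operatorname{Im}(\lambda S)=\operatorname{Im}(\lambda\alpha)A+\operatorname{Im}(\lambda\beta)B$$
is a real combination of $A$ and $B$. By (a), the right side of Proposition 8 equals
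$$\iint\big|\operatorname{Im}\big(\lambda(\alpha x+\beta y)\big)\big|^p\,dm(\lambda)\,d\sigma=\int_{\mathbb T}|\operatorname{Im}\lambda|^p\,dm\cdot\int|\alpha x+\beta y|^p\,d\sigma.$$
This proves (c). $\square$

## 5. Proofs of Theorem 2 and Theorem 1(i)

*Proof of Theorem 2.* Let
$$F(z)=|\alpha x+\beta y|^p-N_p(\alpha,\beta)^p|x|^p.$$
If $g$ is an analytic polynomial with $g(0)$ real, then $\operatorname{Im}g=H(\operatorname{Re}g)$ on $\mathbb T$. Hence $\widehat F\le0$ on $\mathbb R$, and Theorem 4(b) gives $\int F\,d\sigma\le0$. The asserted inequality follows from part (a) for real coefficients. It follows from parts (a) and (c) for complex coefficients and $p\le2$. The displayed special case uses (1).

If $T$ has real spectrum, take $\nu=\nu_T$. A self-adjoint $X\in\mathcal C$ has the form $W+\Phi X+W^*$ with $W\in\mathfrak A_0$. Then $T=X+iHX=2W+\Phi X$ lies in $\mathfrak A$, and $\Phi T=\Phi X$ is self-adjoint. By (F2) we may take $\nu=\nu_{\Phi X}$. $\square$

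*Proof of Theorem 1(i).* After multiplying by a unimodular constant, we may assume $b=\bar a$, with $a=\alpha-i\beta$. For $Z\in\mathfrak A$ and $W\in\mathfrak A_0$ put
$$T=\begin{pmatrix}0&2Z\\2W&0\end{pmatrix}.$$
This element lies in the subdiagonal algebra $M_2(\mathfrak A)\subset M_2(\mathcal M)$, and its entrywise expectation is nilpotent. By (F1) and (F2), $\delta_0$ is admissible for $T$. Moreover,
$$A=\begin{pmatrix}0&Z+W^*\\(Z+W^*)^*&0\end{pmatrix},\qquad \alpha A+\beta B=\begin{pmatrix}0&aZ+\bar aW^*\\(aZ+\bar aW^*)^*&0\end{pmatrix}.$$
Theorem 2 therefore gives $\|aP+\bar aQ\|_p\le N_p(\alpha,\beta)$.

Let $JX=X^*$, which is an isometry of $L^p(\mathcal M)$. Then
$$J(aP+\bar aQ)J=a(P-\Phi)+\bar a(Q+\Phi).$$
The average of this operator and $aP+\bar aQ$ is $\alpha I+\beta H$. So $\|\alpha I+\beta H\|_p\le\|aP+\bar aQ\|_p$.

For $H^\infty(\mathbb T)$ these two inequalities give $N_p(\alpha,\beta)\le K_p(a,\bar a)\le N_p(\alpha,\beta)$. $\square$

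## 6. Complex pencils

The projections $P$ and $Q$ are orthogonal in $L^2$. Hence
$$\|aP+bQ\|_{p'}=\|\bar aP+\bar bQ\|_p$$
in every subdiagonal algebra, including $H^\infty(\mathbb T)$. It is therefore enough to prove (ii) for $p\ge4$ and (iii) for $p=4$.

### The scalar lower bound

The denominator in (3) never vanishes. If it did, then $z_jw_j=-|w_j|^2$ for $j=1,2$, and the constraint would force all four numbers to be zero. So the maximum exists by homogeneity and compactness. The next lemma uses the classical power test functions.

**Lemma 9.** For $1<p<\infty$ and $a,b\in\mathbb C$, we have $K_p(a,b)\ge L_p(a,b)$.

*Proof.* The quotient in (3) depends only on $|z_j|$, $|w_j|$ and $z_jw_j$. If the products $z_jw_j$ vanish, the quotient is at most $\max(|a|,|b|)^p\le K_p(a,b)^p$. Assume that they do not vanish.

Let $\varphi(\lambda)=(1+\lambda)/(1-\lambda)$. On the two half-circles $\varphi=\pm i\rho$, where $\rho(e^{i\theta})=|\cot(\theta/2)|$. For nonzero $u,v\in\mathbb C$, $\xi\in\mathbb R$ and $0<\gamma<1/p$, the functions
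$$f=u\varphi^{\gamma+i\xi},\qquad g=v\varphi^{\gamma-i\xi}$$
belong to $H^p(\mathbb T)$. On the two half-circles,
$$|af+b\bar g|=|az_\pm+b\bar w_\pm|\,\rho^\gamma,\qquad z_\pm=ue^{\pm\pi(i\gamma-\xi)/2},\quad w_\pm=ve^{\pm\pi(i\gamma+\xi)/2}.$$

Test $aP+bQ$ on $f+\bar g-\bar v$ and let $\gamma\uparrow1/p$. Since $\int\rho^{\gamma p}\,dm\to\infty$, the constant $\bar v$ is negligible. Thus $K_p(a,b)^p$ is at least the quotient in (3) for $(z_+,w_+,z_-,w_-)$ with $\gamma=1/p$. For this quadruple,
$$z_\pm w_\pm=uv\,e^{\pm i\pi/p},\qquad|z_\pm/w_\pm|=|u/v|\,e^{\mp\pi\xi}.$$
We can choose $uv$, $|u/v|$ and $\xi$ to match the given products and ratios. $\square$

### Proof of Theorem 1(ii)

By homogeneity and continuity it suffices to treat $P-tQ$ with $t\ge0$. Put
$$c=\sqrt{(1+t)^2d^2-4t},\qquad C=\tfrac12\big((1+t)d+c\big).$$
We use a version of Cotlar's doubling argument. For $t=0$ it reduces to Long's argument for $p>4$.

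Define $s\in(1,2]$ by $1/s+2/p=1$. Then $\cos(\pi/2s)=\sin(\pi/p)$. For a real function $f$ on $\mathbb T$,
$$(1+t)^2|f+iHf|^2=|(1-t)f+i(1+t)Hf|^2+4tf^2.$$
The reverse Minkowski inequality in $L^{s/2}$ and (1) give
$$\|(1-t)f+i(1+t)Hf\|_s^2+4t\|f\|_s^2\le(1+t)^2d^2\|f\|_s^2.$$
Thus $N_s(1-t,\,i(1+t))\le c$. By the complex case of Theorem 2, if $g=g^*\in\mathcal C$ and $h=g+iHg\in\mathfrak A$, then
$$\|h-th^*\|_s=\|(1-t)g+i(1+t)Hg\|_s\le c\|g\|_s.\tag{8}$$

Let $X=Z+W^*$ and $Y=Z-tW^*$, with $Z\in\mathfrak A$ and $W\in\mathfrak A_0$. Since $hZW\in\mathfrak A_0$,
$$0=(1+t)^2\tau(hZW)=\tau\big(h(Y+tX)(X-Y)^*\big).$$
Take real parts, then use Hölder's inequality and (8):
$$\tau\big(g(YY^*-tXX^*)\big)=\operatorname{Re}\tau\big((h-th^*)YX^*\big)\le c\,\|g\|_s\|X\|_p\|Y\|_p.$$
Such elements $g$ are dense in the self-adjoint part of $L^s(\mathcal M)$. By duality,
$$\|Y\|_p^2-t\|X\|_p^2\le\|YY^*-tXX^*\|_{p/2}\le c\,\|X\|_p\|Y\|_p.$$
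Solving this quadratic inequality gives
$$\|Y\|_p\le\tfrac12\big(c+\sqrt{c^2+4t}\big)\|X\|_p=C\|X\|_p.$$

It remains to show $K_p(1,-t)\ge C$. In Lemma 9 take $z_1=z_2=u$, $w_1=-ve^{i\pi/p}$ and $w_2=-ve^{-i\pi/p}$, with $u,v$ real. Then
$$K_p(1,-t)^2\ge\max_{(u,v)\ne0}\frac{u^2+2tuv\cos(\pi/p)+t^2v^2}{u^2-2uv\cos(\pi/p)+v^2}.$$
The maximum is the larger root $\Lambda$ of
$$(\Lambda-1)(\Lambda-t^2)=(\Lambda+t)^2\cos^2(\pi/p).$$
This equation is equivalent to $(\Lambda+t)^2=(1+t)^2d^2\Lambda$, whose larger root is $C^2$. $\square$

### Proof of Theorem 1(iii)

Let $Z\in\mathfrak A$ and $W\in\mathfrak A_0$. In $\mathcal M\oplus\mathcal M$, with trace $\frac12(\tau\oplus\tau)$, define self-adjoint elements $U_1,\dots,U_4$ by
$$U_1=ZZ^*\oplus Z^*Z,\qquad U_2=W^*W\oplus WW^*,\qquad U_3+iU_4=ZW\oplus WZ.$$
Let $\Gamma$ be their Gram matrix in $L^2$. It is real and positive semidefinite. For $Y=aZ+bW^*$ we have $YY^*\oplus Y^*Y=\sum_kv_kU_k$, where
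$$v=\big(|a|^2,\ |b|^2,\ 2\operatorname{Re}(a\bar b),\ -2\operatorname{Im}(a\bar b)\big).$$
Hence $\|aZ+bW^*\|_4^4=v^{\mathsf T}\Gamma v$.

Since $ZW$ and $WZ$ lie in $\mathfrak A_0$, the element $(U_3+iU_4)^2$ has trace zero. Cyclicity of the trace gives
$$\langle U_1,U_2\rangle=\tfrac12\big(\|WZ\|_2^2+\|ZW\|_2^2\big)=\|U_3+iU_4\|_2^2.$$
Therefore
$$\Gamma_{33}=\Gamma_{44},\qquad\Gamma_{34}=0,\qquad\Gamma_{12}=\Gamma_{33}+\Gamma_{44}.\tag{9}$$

The real positive semidefinite matrices satisfying (9) form a closed pointed cone. So $\Gamma$ is a finite sum of matrices on its extreme rays. Let $\Gamma'$ be one of them, of rank $r$.

We use the standard rank count of Barvinok and Pataki. The symmetric matrices supported on the range of $\Gamma'$ and satisfying (9) form a space of dimension at least $r(r+1)/2-3$. Small perturbations of $\Gamma'$ within this space stay in the cone. By extremality the space has dimension one, so $r\le2$.

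Thus $\Gamma'$ is the Gram matrix of vectors $u_1,\dots,u_4\in\mathbb R^2$. By (9), the quadratic form
$$e\mapsto\langle u_1,e\rangle\langle u_2,e\rangle-\langle u_3,e\rangle^2-\langle u_4,e\rangle^2$$
has trace zero. It therefore vanishes at both vectors of some orthonormal basis $e_1,e_2$. In particular $\langle u_1,e_j\rangle\langle u_2,e_j\rangle\ge0$. Changing the sign of $e_j$ if necessary, we make both factors nonnegative. We can then choose $z_j,w_j\in\mathbb C$ with
$$|z_j|^2=\langle u_1,e_j\rangle,\qquad|w_j|^2=\langle u_2,e_j\rangle,\qquad z_jw_j=\langle u_3,e_j\rangle+i\langle u_4,e_j\rangle.$$
The first two relations in (9) give $(z_1w_1)^2+(z_2w_2)^2=0$. After relabelling, $z_1w_1=iz_2w_2$. For all $a,b$,
$$v^{\mathsf T}\Gamma'v=|az_1+b\bar w_1|^4+|az_2+b\bar w_2|^4.$$

By (3), this quantity is at most $L_4(a,b)^4$ times its value at $a=b=1$. Summing over the matrices $\Gamma'$ gives
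$$\|aZ+bW^*\|_4\le L_4(a,b)\,\|Z+W^*\|_4.$$
In the scalar case this says $K_4\le L_4$, and Lemma 9 gives the reverse inequality. $\square$

## 7. Proof of Corollary 3

Suppose first that $\mathcal N$ has a faithful normal tracial state. Then $H^\infty(\mathbb T)\,\bar\otimes\,\mathcal N$ is subdiagonal in $L^\infty(\mathbb T)\,\bar\otimes\,\mathcal N$. Theorem 1 gives the upper bounds for $H$ and $aP+bQ$ on $L^p(\mathbb T;E)$.

In general it suffices to test trigonometric polynomials. Their finitely many coefficients lie in $L^p(e\mathcal Ne)$ for a $\sigma$-finite projection $e$. By Haagerup's reduction theorem [HJX, Theorem 3.1], this space embeds isometrically in the closure of an increasing union of $L^p$ spaces of finite tracial algebras. Approximating the coefficients gives the same upper bounds.

The lower bounds follow by restricting to a one-dimensional subspace of $E$. The Hilbert transforms on $L^p(\mathbb T;E)$ and $L^p(\mathbb R;E)$ have equal norms for every Banach space $E$ [HNVW, Chapter 5]. Finally, the completely bounded norm of an operator on $L^p(\mathbb T)$ is the norm of its extension with values in the Schatten class $\mathcal S_p$ [Ps, Lemma 1.7]. This is the case $\mathcal N=B(\ell^2)$. $\square$

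## References

[An] R. F. V. Anderson, The Weyl functional calculus, *J. Funct. Anal.* 4 (1969), 240–267.

[Ar] W. B. Arveson, Analyticity in operator algebras, *Amer. J. Math.* 89 (1967), 578–642.

[Br] L. G. Brown, Lidskii's theorem in the type II case, in *Geometric Methods in Operator Algebras*, Pitman Res. Notes Math. 123 (1986), 1–35.

[Es] M. Essén, A superharmonic proof of the M. Riesz conjugate function theorem, *Ark. Mat.* 22 (1984), 241–249.

[Ex] R. Exel, Maximal subdiagonal algebras, *Amer. J. Math.* 110 (1988), 775–782.

[FK] T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, *Pacific J. Math.* 123 (1986), 269–300.

[GK] I. Gohberg and N. Krupnik, *One-Dimensional Linear Singular Integral Equations*, Vol. II, Birkhäuser, 1992.

[He] O. Heinävaara, Tracial joint spectral measures, *Invent. Math.* 239 (2025), 505–526.

[HJX] U. Haagerup, M. Junge and Q. Xu, A reduction method for noncommutative $L_p$-spaces and applications, *Trans. Amer. Math. Soc.* 362 (2010), 2125–2165.

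[HKV] B. Hollenbeck, N. J. Kalton and I. E. Verbitsky, Best constants for some operators associated with the Fourier and Hilbert transforms, *Studia Math.* 157 (2003), 237–278.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar and L. Weis, *Analysis in Banach Spaces*, Vol. I, Springer, 2016.

[HV] B. Hollenbeck and I. E. Verbitsky, Best constants for the Riesz projection, *J. Funct. Anal.* 175 (2000), 370–392.

[La] L. E. Labuschagne, A noncommutative Szegő theorem for subdiagonal subalgebras of von Neumann algebras, *Proc. Amer. Math. Soc.* 133 (2005), 3643–3646.

[Lo] Z. Long, Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections, arXiv:2610.10158 (2026).

[NR] S. Neuwirth and É. Ricard, Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group, *Canad. J. Math.* 63 (2011), 1161–1187.

[Pi] S. K. Pichorides, On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov, *Studia Math.* 44 (1972), 165–179.

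[Po] E. A. Poletsky, Holomorphic currents, *Indiana Univ. Math. J.* 42 (1993), 85–144.

[PRT] L. Păunescu, F. Rădulescu and A. Thom, The Bessis–Moussa–Villani conjecture in finite von Neumann algebras, arXiv:2611.23122 (2026).

[Ps] G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).

[Ra] N. Randrianantoanina, Hilbert transform associated with finite maximal subdiagonal algebras, *J. Austral. Math. Soc. Ser. A* 65 (1998), 388–404.

[Ve] I. E. Verbitsky, Estimate of the norm of a function in a Hardy space in terms of the norms of its real and imaginary parts, *Mat. Issled.* 54 (1980), 16–20.
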